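# Hitting Times for Continuous-Time Imprecise-Markov Chains with Arbitrary Sets of Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous-time imprecise-Markov chain is a set of processes compatible with a set of rate matrices. Its members may be homogeneous Markov chains, general Markov chains, or history-dependent processes. Krak (2022) showed that these three types have the same lower and upper expected hitting times, for a finite state space, a compact convex set of rate matrices with separately specified rows, and an absorbing, lower reachable target.

We remove the reachability assumption, which was left open there. We also allow countably many states, explosion, and sets of rates that are not closed, convex or bounded.

If the rows are separately specified, the three upper bounds always agree, and so do the two Markovian lower bounds. The third lower bound agrees with them when the target is absorbing or the sets of rows are compact, among other cases. A three-state example shows that some such condition is needed. We also characterize the bounds in this generality.

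## 1 Introduction

This paper concerns *expected hitting times* for continuous-time *imprecise-Markov chains* (Škulj, 2015; Krak et al., 2017). Such a model is a set of stochastic processes compatible with a set $\mathcal Q$ of rate matrices. It comes in three types, according to whether its members must be homogeneous Markov chains, must be Markov chains, or may depend on their past. We want the tightest bounds, valid for all members, on the mean time needed to reach a set of states $A$.

Building on Erreygers (2021), Krak (2022) proved that these bounds do not depend on the type, and that they are the minimal non-negative solutions of a non-linear system. In that work the state space is finite, and $\mathcal Q$ is compact and convex with separately specified rows. The target is absorbing and lower reachable from every state. The last assumption excludes every model in which some expected hitting time is infinite, and its removal is left open. In discrete time it is not needed (Krak et al., 2019). The later work on imprecise hitting times that we know of (Sangalli et al., 2026; Sangalli and Krak, 2026) treats finite chains in discrete time.

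Stochastic control has related results. Stationary policies for total non-negative costs or rewards go back to Strauch (1966) and Ornstein (1969). For the continuous-time minimization problem, see Forwick et al. (2004) and Guo and Zhang (2017). The latter assume compact action sets and rates that are bounded at each state, and they stop counting costs at explosion. These results do not apply directly here. A controlled process has its rates prescribed given its *entire* past, whereas a member of an imprecise-Markov chain is constrained only given *finitely many* observations. Example 1 shows that this difference can change the answer.

Our first main result, Theorem 1, holds on any countable state space and for any $\mathcal Q$ with separately specified rows. The upper expected hitting times of the three types coincide, and so do the lower ones of the two Markovian types. For the remaining lower bound, *any one* of Krak's three hypotheses of absorption, compactness and reachability (the last on a finite space) is enough. The statement with none of them is false.

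Our second main result, Theorem 2, characterizes the bounds without further hypotheses. It recovers Krak's system, with no assumption on the class structure, whenever the rates are bounded at each state and no chain explodes. This covers every bounded $\mathcal Q$ on a finite space.

Sections 2 and 3 introduce processes and imprecise-Markov chains. Section 4 extracts information about jumps from the constraints on finite histories. Section 5 gives the main results and the counterexamples, and Section 6 concludes. The longer proofs are in the appendices.

## 2 Preliminaries

The state space $\mathcal X$ is finite or countably infinite. We write $\mathbb I$ for indicators and $\lambda$ for Lebesgue measure, and we let $0\cdot\infty=0$.

A function $\phi$ is *coercive* on a set if, for every real $c$, only finitely many points of that set have $\phi\le c$. We use the following fact several times.

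**Lemma 1.** For every finite measure $\kappa$ on a countable set and every $\epsilon>0$, there is a coercive $\phi$ with values in $\mathbb R_{>0}$ such that $\sum_y\kappa(y)\phi(y)\le\epsilon$.

*Proof.* Exhaust the set by increasing finite sets $S_n$ with $\kappa(S_n^c)\le2^{-n}$. Take a small multiple of $1+\sum_n\mathbb I_{S_n^c}$. ∎

### 2.1 Processes & Markov Chains

A *path* has jump times $0=T_0<T_1<\cdots$, with $T_n=\infty$ if it makes fewer than $n$ jumps. On $[T_n,T_{n+1})$ it equals a state $Y_n\in\mathcal X$, and $Y_{n+1}\ne Y_n$. From the explosion time $\zeta:=\sup_nT_n$ onwards it equals an extra point $\partial$. If $\zeta<\infty$, we require that each state occurs only finitely often in $(Y_n)$. For finite $\mathcal X$, the paths are thus exactly the càdlàg functions.

A *process* is a probability measure $P$ on the set $\Omega$ of paths, with the $\sigma$-algebra generated by the coordinates $X_t$. A *history* is an event
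$$H=\{X_{u_1}=x_1,\dots,X_{u_n}=x_n\},\qquad x_i\in\mathcal X\cup\{\partial\},$$
where $n=0$ gives $H=\Omega$. It is *before* $t$ if all $u_i<t$. A process is *Markov* if
$$P(X_s=y\mid H,X_t=x)=P(X_s=y\mid X_t=x)$$
whenever $s\ge t$, $H$ is before $t$, and the left side is defined.

### 2.2 Transition Dynamics

A *row at $x$* is a summable function $q$ on $\mathcal X$ with $q(y)\ge0$ for $y\ne x$ and $\sum_yq(y)=0$. Its exit rate is $|q|:=-q(x)$. A *rate matrix* $Q$ has a row $Q(x,\cdot)$ at every $x$. Up to the initial distribution, it determines a homogeneous Markov process on $\Omega$, its minimal chain (Norris, 1997, Ch. 2). We call $Q$ *non-explosive* if $\zeta=\infty$ almost surely from every state.

For a row $q$ at $x$ and $f:\mathcal X\to[0,\infty]$, define
$$qf:=\sum_{y\ne x}q(y)\bigl(f(y)-f(x)\bigr),\qquad \Phi_qf:=\frac{1+\sum_{y\ne x}q(y)f(y)}{|q|}.$$
The first expression is used only if $f(x)<\infty$, and it then lies in $(-\infty,\infty]$. The second is $\infty$ if $q=0$. We write $Qf(x):=Q(x,\cdot)f$. For $f(x)<\infty$ and a real constant $c$, we have
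$$1+qf=|q|\bigl(\Phi_qf-f(x)\bigr)\quad\text{if }q\ne0,\tag{1}$$
$$qf\le qf'\quad\text{if }f\le f'+c\text{ with equality at }x.\tag{2}$$

### 2.3 Hitting Times

Fix $A\subseteq\mathcal X$ and let $\tau:=\inf\{t\ge0:X_t\in A\}$. A path that explodes before reaching $A$ has $\tau=\infty$.

Let $\mathcal H$ be the set of functions $\mathcal X\to[0,\infty]$ that vanish on $A$. For $h\in\mathcal H$, put $D(h):=\{x\in A^c:h(x)<\infty\}$. Let $h^Q(x)$ be the expectation of $\tau$ for the minimal chain of $Q$ started in $x$. The next facts are standard.

**Proposition 1.** Let $Q$ be a rate matrix.

1. We have $h^Q(x)=\Phi_{Q(x,\cdot)}h^Q$ for all $x\in A^c$.
2. If $g\in\mathcal H$ is bounded and $1+Qg\ge0$ on $A^c$, then $g\le h^Q$.
3. Let $h\in\mathcal H$ satisfy $1+Qh\le0$ on $D(h)$. If $Q$ is non-explosive or $h$ is coercive on $A^c$, then $h^Q\le h$.

*Proof.* For (1), condition on the first jump. For the other parts, let $n_A$ be the first $n$ with $Y_n\in A$.

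For (2), start from a state $x$ with $h^Q(x)<\infty$. Then $n_A<\infty$ almost surely, and no zero row is met before $n_A$. Iterating Equation (1) gives $g(x)\le\mathbb E[T_{n\wedge n_A}+g(Y_{n\wedge n_A})]$, and the right side tends to $h^Q(x)$.

For (3), start from $x\in D(h)$. The rows at states of $D(h)$ are non-zero and lead only to $D(h)\cup A$. By Equation (1), $h(Y_{n\wedge n_A})$ is a non-negative supermartingale and $\mathbb E[T_{n\wedge n_A}]\le h(x)$. Hence $\mathbb E[\tau\wedge\zeta]\le h(x)$. The supermartingale is almost surely bounded, so for coercive $h$ only finitely many states are visited before $\tau$. Under either hypothesis, then, $\tau\le\zeta$ almost surely. ∎

## 3 Imprecise-Markov Chains

Fix a non-empty set $\mathcal Q$ of rate matrices, and let $\mathcal Q_x:=\{Q(x,\cdot):Q\in\mathcal Q\}$. Our only standing assumption is that $\mathcal Q$ has *separately specified rows*: every choice of one row from each $\mathcal Q_x$ gives an element of $\mathcal Q$. Closedness, compactness and boundedness of $\mathcal Q_x$ refer to the $\ell^1$ norm.

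### 3.1 Sets of Processes & Types

For $s<s'$ and a history $H$ before $s$ with $P(H,X_s=x)>0$, define a function on $\mathcal X$ by
$$d_{H,x}(s,s'):=\frac{P(X_{s'}=\cdot\mid H,X_s=x)-\mathbb I_x}{s'-s}.$$

**Definition 1.** The set $\mathcal P^{\mathrm I}_{\mathcal Q}$ consists of the processes with the following property. Take any $t\ge0$, history $H$ before $t$, state $x\in\mathcal X$ and sequence $\Delta_j\to0^+$. Then each of the sequences $d_{H,x}(t,t+\Delta_j)$ and $d_{H,x}(t-\Delta_j,t)$, if its terms are defined, has a subsequence converging pointwise to an element of $\mathcal Q_x$.

The set $\mathcal P^{\mathrm M}_{\mathcal Q}$ consists of the Markov members of $\mathcal P^{\mathrm I}_{\mathcal Q}$. The set $\mathcal P^{\mathrm{HM}}_{\mathcal Q}$ consists of the minimal chains of the matrices in $\mathcal Q$.

The transition matrices of a minimal chain have entrywise derivative $Q$ at zero, so
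$$\mathcal P^{\mathrm{HM}}_{\mathcal Q}\subseteq\mathcal P^{\mathrm M}_{\mathcal Q}\subseteq\mathcal P^{\mathrm I}_{\mathcal Q}.\tag{3}$$

For finite $\mathcal X$, Definition 1 is the requirement of Krak et al. (2017) that a process be well-behaved and have its outer partial derivatives in $\mathcal Q$. We impose it only for conditioning events of positive probability, which can only enlarge the sets. Since the homogeneous chains are the same, the equalities in Theorem 1 also hold for the sets used by Krak (2022).

For each type $\bullet$, let $\underline{\mathbb E}^\bullet_{\mathcal Q}[\tau\mid X_0=x]$ and $\overline{\mathbb E}^\bullet_{\mathcal Q}[\tau\mid X_0=x]$ be the infimum and supremum of $\mathbb E_P[\tau\mid X_0=x]$ over $P\in\mathcal P^\bullet_{\mathcal Q}$ with $P(X_0=x)>0$. Conditioning on $X_0=x$ preserves each type, so it suffices to consider processes that start in $x$. For the homogeneous type, the bounds are
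$$\underline h:=\inf_{Q\in\mathcal Q}h^Q,\qquad\overline h:=\sup_{Q\in\mathcal Q}h^Q.$$

### 3.2 Imprecise Transition Dynamics

Where $f(x)<\infty$, the lower and upper rate operators are
$$\underline Qf(x):=\inf_{q\in\mathcal Q_x}qf,\qquad\overline Qf(x):=\sup_{q\in\mathcal Q_x}qf.$$

A *subsolution* is a bounded $g\in\mathcal H$ with $1+\overline Qg\ge0$ on $A^c$.

Let $\mathcal R=(\mathcal R_x)$ be any family of possibly empty sets of rows. An *$\mathcal R$-Lyapunov function* is an $h\in\mathcal H$ that is coercive on $A^c$ and such that, for every $x\in D(h)$, some $q\in\mathcal R_x$ has $1+qh\le0$. When another target replaces $A$ in this definition, we say so.

**Proposition 2.** Every subsolution is at most $\overline h$, and every $\mathcal Q$-Lyapunov function is at least $\underline h$.

*Proof.* Given a subsolution $g$ and $\theta\in(0,1)$, choose at each $x\in A^c$ a row with $qg\ge-1/\theta$. These rows belong to a single $Q\in\mathcal Q$, and $\theta g\le h^Q$ by Proposition 1(2). The second claim follows in the same way from Proposition 1(3). ∎

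**Lemma 2.** Let $V$ be the pointwise infimum of all $\mathcal R$-Lyapunov functions, and let $\phi:\mathcal X\to\mathbb R_{>0}$ be coercive. Then some $\mathcal R$-Lyapunov function satisfies $h\le V+\phi$.

*Proof.* For each $y\in D(V)$, choose an $\mathcal R$-Lyapunov function $h_y$ with $h_y(y)\le V(y)+\phi(y)/2$. Put $h:=\inf_y\bigl(h_y+\phi(y)/2\bigr)$ on $A^c$ and $h:=0$ on $A$. Then $h\le V+\phi$.

Since $\phi$ is coercive, only finitely many $y$ matter below any given level. So $h$ is coercive on $A^c$, and the infimum is attained at each $x\in D(h)$. By (2), the row that works for a minimizing $h_y$ at $x$ also works for $h$. ∎

### 3.3 Class Structure

One equality in Theorem 1 needs one of the following conditions. None of them is assumed elsewhere unless stated.

- **C1.** The set $A$ is absorbing: $q(y)=0$ for all $x\in A$, $q\in\mathcal Q_x$ and $y\in A^c$.
- **C2.** For each $x\in A^c$, the set $\mathcal Q_x$ is compact, or is closed and convex.
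- **C3.** The space $\mathcal X$ is finite and $\underline h$ is finite everywhere.

The setting of Krak (2022) satisfies all three. On a finite space, C3 is weaker than lower reachability, because it only asks that from each state *some* chain has a finite expected hitting time.

## 4 Jump Dynamics

Fix $P\in\mathcal P^{\mathrm I}_{\mathcal Q}$ and a state $x$. For $y\ne x$, define measures on $\Omega\times\mathbb R_{>0}$ by
$$m(B):=\mathbb E\int_0^\infty\mathbb I_B(\cdot,t)\,\mathbb I_{\{X_t=x\}}\,dt,\qquad\mu_y(B):=\mathbb E\sum_{t>0}\mathbb I_B(\cdot,t)\,\mathbb I_{\{X_{t-}=x,\,X_t=y\}},$$
and let $\mu:=\sum_{y\ne x}\mu_y$. They record the time spent in $x$ and the jumps out of $x$.

Definition 1 bounds the rates only at each time separately, so we cannot assume that the expected number of jumps in a bounded interval is finite. Following a classical device from the theory of the Denjoy integral (Saks, 1937), we cover the time axis by closed sets on which there is a uniform bound.

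**Proposition 3.**

1. For every $t>0$, we have $P(X_{t-}=x\ne X_t)=0$.
2. There are compact sets $E_1\subseteq E_2\subseteq\cdots$ covering $\mathbb R_{\ge0}$ such that $\mu(\Omega\times C)\le k\lambda(C)$ for all Borel $C\subseteq E_k$. In particular, for each history $H$, the measure $C\mapsto\mu_y(H\times C)$ has a density $\rho_y^H$.
3. For each history $H$, and almost every $t$ such that $H$ is before $t$, there is a row $q_t^H\in\mathcal Q_x$ with
$$\rho_y^H(t)=P(H,X_t=x)\,q_t^H(y)\quad\text{for all }y\ne x.$$
If $P$ is Markov, one can take $q_t^H=q_t^\Omega$.

Call $f:\mathcal X\to[0,\infty]$ *tame at $x$* if $f(x)<\infty$ and $\sum_{y\ne x}\rho_y^\Omega(t)f(y)<\infty$ for almost every $t$. Bounded functions are tame. So are sums of tame functions, and non-negative functions below a tame one.

The *predictable* $\sigma$-algebra is generated by the rectangles $H\times(s,t]$, where $H$ is a history whose times are at most $s$. It contains every set whose indicator is adapted and left-continuous. For predictable $B$ with $0<m(B)<\infty$ and $\mu(B)<\infty$, let $q_B$ be the row at $x$ given by
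$$q_B(y):=\mu_y(B)/m(B)\qquad(y\ne x).$$

**Proposition 4.** Let $B$ be such a set, and let $f:\mathcal X\to[0,\infty]$ have $f(x)<\infty$. If $f$ is tame at $x$, or if $P$ is Markov, then $q_Bf\ge\underline Qf(x)$. If $f$ is bounded, then also $q_Bf\le\overline Qf(x)$.

### 4.1 Sojourns

Suppose now that $P$ starts in $x_0\in A^c$. We identify a sequence $\xi=(x_0,y_1,\dots,y_n)$ with the event that the path makes at least $n$ jumps and begins by visiting these states. On this event, put $T_\xi:=T_n$. We write $\xi y$ for $\xi$ followed by $y$.

A *node* is such a sequence that has positive probability and no entry in $A$. Let $\Xi$ be the set of nodes. For a node $\xi$, the set
$$B_\xi:=\{(\omega,t):\omega\in\xi,\ T_n(\omega)<t\le T_{n+1}(\omega)\}$$
is predictable. Taking for $x$ the last state of $\xi$, we have
$$m_\xi:=m(B_\xi)>0,\qquad\mu_y(B_\xi)=P(\xi y).$$
Moreover, $\sum_{\xi\in\Xi}m_\xi=\mathbb E[\tau\wedge\zeta]$.

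If $\mathbb E[\tau]<\infty$, then every $m_\xi$ is finite and $\sum_yP(\xi y)=P(\xi)$. In that case we put
$$q_\xi:=q_{B_\xi},\qquad\mathcal R^P_x:=\{q_\xi:\xi\in\Xi\text{ ends in }x\}.$$
Averaging rates over a sojourn in this way is an idea from control theory (Feinberg, 2004; Guo and Zhang, 2017).

## 5 Hitting Times as Envelopes

Given a process, we compare all nodes that end in the same state and keep the best one. This produces a subsolution or a Lyapunov function, and Proposition 2 then gives the comparison with homogeneous chains. The difficulty is that a best node need not exist.

For the upper bound, we arrange that only finitely many nodes compete at each state. This is in the spirit of Ornstein (1969) and of the treatment of transience by Kiefer et al. (2021).

**Proposition 5.** If $P\in\mathcal P^{\mathrm I}_{\mathcal Q}$ starts in $x_0\in A^c$, then
$$\mathbb E_P[\tau]\le\sup\{g(x_0):g\text{ a subsolution}\}.$$

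For the lower bound, we add a coercive penalty of small expectation on the whole route to the target. This makes the minimum over nodes exist, and it also rules out explosion of the resulting chain before it hits $A$. The penalty is related to the perturbation method of Bertsekas (2018), which charges a constant per jump and therefore needs a finite expected number of jumps. For converse Lyapunov theorems for a single chain, see Mertens et al. (1978).

**Proposition 6.** Let $P\in\mathcal P^{\mathrm I}_{\mathcal Q}$ start in $x_0\in A^c$, with $\mathbb E_P[\tau]<\infty$. Suppose that $P$ is Markov or that one of C1–C3 holds. Then for every $\epsilon>0$ there is a $\mathcal Q$-Lyapunov function $h$ with $h(x_0)\le\mathbb E_P[\tau]+\epsilon$.

These two propositions give our first main result.

**Theorem 1.** Let $\mathcal X$ be countable, let $A\subseteq\mathcal X$, and let $\mathcal Q$ be any non-empty set of rate matrices with separately specified rows. Then
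$$\overline h=\overline{\mathbb E}^{\mathrm{HM}}_{\mathcal Q}[\tau\mid X_0]=\overline{\mathbb E}^{\mathrm M}_{\mathcal Q}[\tau\mid X_0]=\overline{\mathbb E}^{\mathrm I}_{\mathcal Q}[\tau\mid X_0]$$
and
$$\underline h=\underline{\mathbb E}^{\mathrm{HM}}_{\mathcal Q}[\tau\mid X_0]=\underline{\mathbb E}^{\mathrm M}_{\mathcal Q}[\tau\mid X_0].$$
If at least one of C1–C3 holds, then also $\underline h=\underline{\mathbb E}^{\mathrm I}_{\mathcal Q}[\tau\mid X_0]$.

*Proof.* All these functions vanish on $A$. Let $P\in\mathcal P^{\mathrm I}_{\mathcal Q}$ start in $x_0\in A^c$. Propositions 2 and 5 give $\mathbb E_P[\tau]\le\overline h(x_0)$. If $P$ is Markov or one of C1–C3 holds, Propositions 2 and 6 give $\mathbb E_P[\tau]\ge\underline h(x_0)$; this is trivial when $\mathbb E_P[\tau]=\infty$. The inclusions (3) give the reverse inequalities. ∎

Krak's systems are
$$\mathbb I_Ah=\mathbb I_{A^c}+\mathbb I_{A^c}\underline Qh\qquad\text{and}\qquad\mathbb I_Ah=\mathbb I_{A^c}+\mathbb I_{A^c}\overline Qh.\tag{4}$$
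Since infinite values can now occur, a *non-negative solution* will mean an $h\in\mathcal H$ that satisfies the equation at every state where it is finite. Our second main result is the following.

**Theorem 2.** Let $\mathcal X$, $A$ and $\mathcal Q$ be as in Theorem 1. None of C1–C3 is assumed.

1. The function $\underline h$ is the infimum of the $\mathcal Q$-Lyapunov functions, and $\overline h$ is the supremum of the subsolutions. For every $x\in A^c$,
$$\underline h(x)=\inf_{q\in\mathcal Q_x}\Phi_q\underline h,\qquad\overline h(x)=\sup_{q\in\mathcal Q_x}\Phi_q\overline h.\tag{5}$$
2. If $\mathcal Q_x$ is bounded for each $x\in A^c$, then $\underline h$ and $\overline h$ solve the respective systems (4).
3. If in addition every $Q\in\mathcal Q$ is non-explosive, then they are the minimal non-negative solutions.

### 5.1 Sharpness of the Hypotheses

One might hope that the last equality in Theorem 1 holds unconditionally. It does not, even for a bounded convex set on three states.

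**Example 1.** Let $\mathcal X=\{x,a,z\}$ and $A=\{a\}$. The state $z$ is absorbing, and $a$ jumps to $x$ at rate $1$. The rates $(\alpha,\beta)$ from $x$ to $a$ and $z$ range over the convex set
$$\{(1,0)\}\cup\bigl([1,2]\times(0,1]\bigr).$$
Any $\beta>0$ gives an infinite expected hitting time from $x$, so $\underline h(x)=1$.

Let $P$ start in $x$ and jump from $x$ to $a$ at rate $\alpha(t):=\min\{1+t,2\}$. Let its rate from $x$ to $z$ be $0$ until the first visit to $a$, and $1$ afterwards. The pair $(X_t,\mathbb I_{\{\tau\le t\}})$ is a finite Markov chain with continuous rates. Hence the left and right difference quotients at $x$ in Definition 1 converge to the row with rates
$$\bigl(\alpha(t),\ P(\tau\le t\mid H,X_t=x)\bigr).$$
At $t=0$ this pair is $(1,0)$. For $t>0$ its second entry is positive, since the process may have visited $a$ after the last time in $H$. The quotients at $a$ and $z$ converge to the prescribed rows. So $P\in\mathcal P^{\mathrm I}_{\mathcal Q}$, and yet
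$$\mathbb E_P[\tau]=\int_0^\infty\exp\Bigl(-\int_0^t\alpha(s)\,ds\Bigr)dt<1=\underline h(x).$$
Before $\tau$ this process uses rows outside $\mathcal Q_x$, and no finite set of observations reveals this. By Theorem 1, making $a$ absorbing would raise the lower bound for $\mathcal P^{\mathrm I}_{\mathcal Q}$ to $1$. So absorption cannot be assumed without loss of generality when $\mathcal Q$ is not closed.

Separately specified rows cannot be dropped either, even if all other assumptions of Krak (2022) hold.

**Example 2.** Let $\mathcal X=\{1,2,a\}$, with $A=\{a\}$ absorbing. For $\theta\in[1,3]$, let $Q_\theta$ have rate $\theta$ from $1$ to $2$, rate $4-\theta$ from $2$ to $a$, and no other transitions. Then
$$h^{Q_\theta}(1)=\frac1\theta+\frac1{4-\theta}\in\Bigl[1,\frac43\Bigr].$$
The Markov chain that uses $Q_\alpha$ until time $s$ and $Q_\beta$ afterwards has expected hitting time
$$h^{Q_\beta}(1)+s\bigl(1+Q_\alpha h^{Q_\beta}(1)\bigr)+o(s)=h^{Q_\beta}(1)+s(1-\alpha/\beta)+o(s).$$
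For small $s>0$, this is below $1$ if $(\alpha,\beta)=(3,2)$ and above $4/3$ if $(\alpha,\beta)=(1,3)$.

Finally, both additional hypotheses in Theorem 2 are needed.

**Example 3.** Let $\mathcal X=\{x,a\}$ and $A=\{a\}$, and allow any rate in $[1,\infty)$ from $x$ to $a$. Then $\underline h=0$, which does not solve (4).

Next let $\mathcal X=\{0,1,2,\dots\}$ and $A=\{0\}$, with a single rate matrix that moves from $n\ge1$ to $n+1$ at rate $2^n$. The expected hitting time is infinite on $A^c$. However, $h(n)=2^{1-n}$ for $n\ge1$, with $h(0)=0$, is a finite solution of (4).

## 6 Summary & Conclusion

For sets of rate matrices with separately specified rows on a countable state space, upper expected hitting times never depend on the type of imprecise-Markov chain. Lower expected hitting times never depend on homogeneity. They do not depend on the Markov property either, provided that one of C1–C3 holds. In particular, both theorems of Krak (2022) hold without his two assumptions on the class structure.

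Example 1 shows that the unconditional statement for lower bounds is false. We have not determined $\underline{\mathbb E}^{\mathrm I}_{\mathcal Q}[\tau\mid X_0]$ when C1–C3 all fail, and we do not claim that these conditions are necessary for an individual model.

## A Proofs for Section 4

**Proof of Proposition 3.** Let $N_y(C)$ count the jumps from $x$ to $y$ at times in $C$, and let $N:=\sum_{y\ne x}N_y$. Every path has finitely many sojourns in $x$ in any bounded time interval.

*Step 1: no jumps at fixed times.* As $\Delta\to0^+$,
$$P(X_{t-\Delta}=x,\,X_t\ne x)\to P(X_{t-}=x\ne X_t).$$
If the limit were positive, the $x$-entry of $d_{\Omega,x}(t-\Delta,t)$ would diverge, contrary to Definition 1. This proves (1). Since (1) holds for every state, the map $t\mapsto P(X_t=x,\,X_{t+\Delta}\ne x)$ is continuous for each $\Delta>0$.

*Step 2: the sets $E_k$.* Put
$$E_k:=\{t\in[0,k]:P(X_t=x,\,X_{t+\Delta}\ne x)\le k\Delta\text{ for all }\Delta>0\}.$$
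These sets increase, and they are compact by Step 1. They cover $\mathbb R_{\ge0}$, because Definition 1 makes the right difference quotients bounded as $\Delta\to0^+$.

Fix $k$ and write $E:=E_k$. Divide a bounded half-open interval $J$ into $2^n$ equal cells $[a,b)$. For each cell meeting $E$, let $e:=\min(E\cap[a,b))$. Let $U_n$ count the cells for which $X_e=x\ne X_b$. Then $\mathbb E[U_n]\le k\lambda(J)$.

The cell endpoints, for all $n$, form a countable set. So do the points of $E$ that are not limits of $E$ from the left. By Step 1, almost surely no jump occurs at any of these times. Any other jump out of $x$ at a time $t\in E\cap J$ satisfies $e<t<b$ in its cell. For large $n$, each of these jumps is therefore counted by $U_n$, in a separate cell. Fatou's lemma gives $\mathbb E[N(E\cap J)]\le k\lambda(J)$. Covering a Borel set $C\subseteq E$ by intervals proves (2).

*Step 3: increments and jumps.* For $y\ne x$, let
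$$Z_\Delta:=\frac1\Delta\int_E\bigl|\mathbb I_{\{X_t=x,\,X_{t+\Delta}=y\}}-N_y(E\cap(t,t+\Delta])\bigr|\,dt.$$
We claim that $\mathbb E[Z_\Delta]\to0$ as $\Delta\to0^+$.

First, on each path, $Z_\Delta=0$ for small $\Delta$. To see this, consider the finitely many exits from $x$ up to time $k+1$. Take $\Delta<1$ smaller than the lengths of the sojourns adjacent to these exits. Take it also smaller than the distance to $E$ of each such exit that is not in $E$. If $t\in E$ and $(t,t+\Delta]$ contains an exit from $x$, then that exit lies in $E$ and is the only jump in the interval. The two terms in the integrand then agree. Otherwise both are zero.

To dominate $Z_\Delta$, consider for $t\in E$ the event
$$G_{t,\Delta}:=\{X_t=x,\ X_{t+\Delta}\ne x,\ N(E\cap(t,t+\Delta])=0\}.$$
On this event, let $a:=\sup\{s\in E\cap[t,t+\Delta]:X_s=x\}$, which lies in $E$. We have $X_a=x$, since otherwise $a$ would be an exit from $x$ in $E\cap(t,t+\Delta]$. Thus $a<t+\Delta$. By right-continuity and the choice of $a$, it is the left endpoint of a component $(a,b)$ of $(t,t+\Delta)\setminus E$, and $X_b\ne x$.

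The components are deterministic and their left endpoints lie in $E$. Summing over them gives
$$P(G_{t,\Delta})\le k\,\lambda\bigl((t,t+\Delta)\setminus E\bigr).$$
By Lebesgue's density theorem and bounded convergence, $R_\Delta:=\Delta^{-1}\int_E\mathbb I_{G_{t,\Delta}}\,dt$ satisfies $\mathbb E[R_\Delta]\to0$.

The integrand in $Z_\Delta$ is at most $2N(E\cap(t,t+\Delta])+\mathbb I_{G_{t,\Delta}}$. Hence $Z_\Delta\le2N(E)+R_\Delta$, and
$$\mathbb E[Z_\Delta]\le\mathbb E[\min\{Z_\Delta,2N(E)\}]+\mathbb E[R_\Delta].$$
The first term tends to zero by dominated convergence, since $\mathbb E[N(E)]<\infty$. This proves the claim.

*Step 4: the densities.* We have
$$\Delta^{-1}\mathbb E\bigl[\mathbb I_HN_y(E\cap(t,t+\Delta])\bigr]=\Delta^{-1}\int_t^{t+\Delta}\mathbb I_E\,\rho_y^H\,d\lambda,$$
which converges to $\rho_y^H$ in $L^1(E)$. So Step 3 gives
$$\Delta^{-1}P(H,\,X_t=x,\,X_{t+\Delta}=y)\to\rho_y^H(t)\quad\text{in }L^1(E_k),\text{ for all }k\text{ and }y\ne x.\tag{6}$$
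By a diagonal argument, there is a sequence $\Delta_j\to0^+$ along which (6) holds for all $y$ at almost every $t$.

Take such a $t$, with $H$ before $t$. If $P(H,X_t=x)=0$, all the limits vanish and any row will do. Otherwise, Definition 1 identifies the numbers $\rho_y^H(t)/P(H,X_t=x)$ as the off-diagonal entries of a row in $\mathcal Q_x$.

If $P$ is Markov, the left side of (6) is $P(H\mid X_t=x)$ times the same expression for $\Omega$. Hence $\rho_y^H(t)=P(H\mid X_t=x)\rho_y^\Omega(t)$ for almost every such $t$ with $P(X_t=x)>0$. This completes (3). ∎

**Proof of Proposition 4.** Suppose that $f$ is tame, and let $c\le\underline Qf(x)$ be real; if no such $c$ exists, the lower bound is trivial. The sets
$$C_k:=\Bigl\{t\in E_k:\sum_{y\ne x}\rho_y^\Omega(t)f(y)\le k\Bigr\}$$
increase to a set of full measure. On $\Omega\times C_k$, the measures $\sum_{y\ne x}f(y)\mu_y$, $\mu$ and $m$ are finite. So
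$$\nu_k:=\Bigl(\sum_{y\ne x}f(y)\mu_y-f(x)\mu-cm\Bigr)\Big|_{\Omega\times C_k}$$
is a finite signed measure. On a generating rectangle, Proposition 3 gives
$$\nu_k\bigl(H\times(s,t]\bigr)=\int_{(s,t]\cap C_k}P(H,X_r=x)\,\bigl(q_r^Hf-c\bigr)\,dr\ge0.$$

Replacing histories by arbitrary events that depend on finitely many times at most $s$, allowing $t=\infty$, and taking finite unions gives an algebra. It generates the predictable sets, and each of its members is a countable disjoint union of generating rectangles. By the monotone class theorem, $\nu_k\ge0$ on all predictable sets.

Evaluate $\nu_k$ at $B$ and let $k\to\infty$, using monotone convergence in each of its three parts. Since $\mu(B)$ and $m(B)$ are finite, we obtain $q_Bf\ge c$. For bounded $f$, applying this bound to $\sup f-f$ gives $q_Bf\le\overline Qf(x)$.

Now suppose that $P$ is Markov. The measures $\mu_y$ and $q_t^\Omega(y)\,dm$, restricted to $\Omega\times E_k$, are finite and agree on the generating rectangles. They therefore agree on all predictable sets. By Tonelli's theorem and $\mu(B)<\infty$,
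$$q_Bf=\frac1{m(B)}\int_Bq_t^\Omega f\,dm\ge\underline Qf(x).\qquad∎$$

## B Proofs and Lemmas for Section 5

**Proof of Proposition 5.** Fix $K>0$. Let $B_\xi^K:=B_\xi\cap(\Omega\times(0,K])$ and $a_\xi:=m(B_\xi^K)\le K$. For any sequence $\xi$ starting in $x_0$, put $\pi_\xi:=P(\xi,\,T_\xi\le K)$. For a node $\xi$, we then have
$$\mu_y(B_\xi^K)=\pi_{\xi y},\qquad\sum_y\pi_{\xi y}\le\pi_\xi.$$
By Proposition 3(1), $\pi_\xi>0$ implies $a_\xi>0$.

Let $W:\Xi\to\mathbb R_{\ge0}$, extended by zero to other sequences, have the following properties:

- **(W1)** $W(\xi)\le a_\xi+\sum_yW(\xi y)$ for every node $\xi$.
- **(W2)** $W\le c\pi$ for some constant $c$.
- **(W3)** For each $x$, only finitely many nodes ending in $x$ have $W>0$.

We claim that some subsolution has $g(x_0)\ge W((x_0))$. Let $g(x)$ be the maximum of $W(\xi)/\pi_\xi$ over the nodes that end in $x$ and have $W(\xi)>0$. If there are none, let $g(x):=0$. Then $g\in\mathcal H$ is bounded and $g(x_0)\ge W((x_0))$.

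If $g(x)=0$, then $\overline Qg(x)\ge0$. Otherwise, a maximizing node $\xi$ satisfies
$$g(x)\sum_y\pi_{\xi y}\le g(x)\pi_\xi=W(\xi)\le a_\xi+\sum_y\pi_{\xi y}\,g(y).$$
Dividing by $a_\xi$ gives $1+q_{B_\xi^K}g\ge0$. So $1+\overline Qg(x)\ge0$ by Proposition 4, which proves the claim.

Suppose first that $\tau\le\zeta$ almost surely. For a finite set $\Xi'\subseteq\Xi$, let $W(\xi)$ be the sum of $a_\eta$ over those $\eta\in\Xi'$ that equal or extend $\xi$. Property (W1) is immediate. This $W$ has finite support and vanishes where $\pi$ does, which gives (W2) and (W3). As $\Xi'\uparrow\Xi$ and $K\to\infty$, the value $W((x_0))=\sum_{\eta\in\Xi'}a_\eta$ increases to $\mathbb E[\tau]$. The result follows in this case.

Otherwise, choose $K$ such that $G_0:=\{\zeta\le K,\ \tau=\infty\}$ has positive probability. Choose $\delta_x>0$ with $\sum_x\delta_x<P(G_0)$. On $G_0$ each state is visited finitely often. So there are finite sets $\Xi_x$ such that, outside a part of $G_0$ of probability at most $\delta_x$, every initial segment of $(Y_n)$ that ends in $x$ belongs to $\Xi_x$. Removing these parts leaves an event $G\subseteq G_0$ with $P(G)>0$.

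For any $c>0$, put $W(\xi):=cP(G\cap\xi)$. Paths in $G$ keep jumping and avoid $A$, so $W(\xi)=\sum_yW(\xi y)$, which gives (W1). Property (W2) holds because $\zeta\le K$ on $G$, and (W3) holds by construction. Since $W((x_0))=cP(G)$ and $c$ is arbitrary, the supremum in the proposition is infinite. ∎

In the next two lemmas, $P\in\mathcal P^{\mathrm I}_{\mathcal Q}$ starts in $x_0\in A^c$ and has $\mathbb E[\tau]<\infty$.

**Lemma 3.** Let $A'\supseteq A$, and let $\eta$ be a node that ends in a state $z\notin A'$. On $\eta$, let $\tau':=\inf\{t\ge T_\eta:X_t\in A'\}$. For every $\epsilon>0$, there is an $\mathcal R^P$-Lyapunov function $h$ for the target $A'$ with
$$h(z)\le\mathbb E[\tau'-T_\eta\mid\eta]+\epsilon.$$

*Proof.* On $\eta$, we almost surely have $\tau'\le\tau<\zeta$. So the sequence $\chi$ of states visited up to and including time $\tau'$ is finite. By Lemma 1, there is a coercive $\phi>0$ on the finite sequences with $\mathbb E[\phi(\chi)\mid\eta]\le\epsilon$.

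Call a node *eligible* if it equals $\eta$ or extends $\eta$ by states outside $A'$. For eligible $\xi$, put
$$w(\xi):=\mathbb E[\tau'-T_\xi+\phi(\chi)\mid\xi]<\infty.$$
If $w(\xi)\le c$, then $\xi$ is an initial segment of one of the finitely many sequences with $\phi\le c$. Thus $w$ is coercive on the eligible nodes.

Put $h:=0$ on $A'$. For $x\notin A'$, let $h(x)$ be the minimum of $w$ over the eligible nodes ending in $x$, or $\infty$ if there are none. Then $h$ is coercive outside $A'$, and $h(z)\le w(\eta)$ gives the stated bound.

Let $\xi$ attain the minimum at $x$. Whenever $P(\xi y)>0$, either $y\in A'$ or $\xi y$ is eligible. Hence
$$P(\xi)h(x)=m_\xi+\sum_y\mathbb E\bigl[(\tau'-T_{\xi y}+\phi(\chi))\,\mathbb I_{\xi y}\bigr]\ge m_\xi+\sum_yP(\xi y)h(y).$$
Since $P(\xi)=\sum_yP(\xi y)$, this says that $1+q_\xi h\le0$. ∎

**Lemma 4.** Under C1, for every $\epsilon>0$ there is an $\mathcal R^P$-Lyapunov function $h$ that is tame at every $x\in D(h)$ and satisfies $h(x_0)\le\mathbb E[\tau]+\epsilon$.

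*Proof.* Let $S$ be the set of last states of nodes, and let $V$ be the infimum of the $\mathcal R^P$-Lyapunov functions for $A$. By Lemma 3, $V$ is finite on $S$ and $V(x_0)\le\mathbb E[\tau]$. We first show that $V$ is tame at each $x\in S$.

Let $\eta=\xi y$ be a node such that $\xi$ ends in $x$. Let $d_\eta$ be the expected time, given $\eta$, from $T_\eta$ until the next visit to $A':=A\cup\{x\}$. Fix $\delta>0$. Lemma 3 gives an $\mathcal R^P$-Lyapunov function $h'$ for $A'$ with $h'(y)\le d_\eta+\delta$. Take also an $\mathcal R^P$-Lyapunov function $h$ for $A$ with $h(x)\le V(x)+\delta$.

Then $\min\{h,\,h'+h(x)\}$ is an $\mathcal R^P$-Lyapunov function for $A$. Indeed, by (2) we can use the row of $h$ where $h$ attains the minimum, which includes $x$, and the row of $h'$ elsewhere. Letting $\delta\to0$ gives
$$V(y)\le V(x)+d_\eta.$$
The excursions from $x$ measured by the different $d_\eta$ occupy disjoint parts of $[0,\tau]$. Summing over all such $\eta$ therefore gives $\sum_\eta P(\eta)d_\eta\le\mathbb E[\tau]$.

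By C1 and Proposition 3(3), the process almost surely never jumps from $A$ to $A^c$. So every jump out of $x$ occurs by time $\tau$, and
$$\int_0^\infty\rho_y^\Omega(t)\,dt=\sum_{\xi\in\Xi\text{ ending in }x}P(\xi y).$$
Since $V$ vanishes on $A$, we obtain
$$\int_0^\infty\sum_{y\ne x}\rho_y^\Omega(t)\bigl(V(y)-V(x)\bigr)^+dt\le\mathbb E[\tau]<\infty.$$
Also $\sum_y\rho_y^\Omega(t)<\infty$ almost everywhere. Hence $V$ is tame at $x$.

As $x$ and $k$ vary, the maps $y\mapsto\mu_y(\Omega\times E_k)$ form countably many finite measures on $\mathcal X$. Apply Lemma 1 to a finite combination of all of them with positive weights, plus a unit mass at $x_0$. This gives a coercive $\phi>0$ that is tame at every state and has $\phi(x_0)\le\epsilon$.

Lemma 2 now gives an $\mathcal R^P$-Lyapunov function $h\le V+\phi$. It is tame at every state of $S$. Finally, $D(h)\subseteq S$, because $\mathcal R_x^P$ is empty outside $S$. ∎

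**Proof of Proposition 6.** It suffices to find, for every $\epsilon>0$, an $h\in\mathcal H$ that is coercive on $A^c$ and satisfies
$$h(x_0)\le\mathbb E[\tau]+\epsilon,\qquad1+\underline Qh\le0\text{ on }D(h).\tag{7}$$
Indeed, $h/\theta$ is then a $\mathcal Q$-Lyapunov function for every $\theta\in(0,1)$, and we can take $\epsilon$ small and $\theta$ close to $1$.

Under C1, take $h$ from Lemma 4 and apply Proposition 4. In the other cases, take $h$ from Lemma 3 with $A'=A$ and $\eta=(x_0)$. For each $x\in D(h)$, there is then a node $\xi$ ending in $x$ with $q_\xi h\le-1$.

*If $P$ is Markov*, Proposition 4 gives (7) directly.

*If $\mathcal Q_x$ is closed and convex*, Proposition 4 gives $q_\xi f\le\sup_{q\in\mathcal Q_x}qf$ for all bounded $f\ge0$. Since rows sum to zero, this extends to all bounded $f$. The Hahn–Banach theorem in $\ell^1$ gives $q_\xi\in\mathcal Q_x$, so (7) holds at $x$.

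*If $\mathcal Q_x$ is compact*, put $h_n:=\min\{h,n\}$ for $n\ge h(x)$. Then $\underline Qh_n(x)\le q_\xi h_n\le-1$. The sets $\{q\in\mathcal Q_x:qh_n\le-1\}$ are thus non-empty, compact and decreasing. A common element satisfies $qh\le-1$ by monotone convergence. This completes the case C2.

*Under C3*, choose for each $y$ a matrix $Q_y\in\mathcal Q$ with $h^{Q_y}(y)<\infty$. By Proposition 1(1) and (2) of Section 2.2, $h_0:=\min_yh^{Q_y}$ is a bounded $\mathcal Q$-Lyapunov function. Consider the bounded function $\tilde h:=\min\{h,h_0\}$, and let $x\in A^c$. If $\tilde h(x)=h_0(x)$, the row that works for $h_0$ also works for $\tilde h$. If $\tilde h(x)=h(x)$, Proposition 4 gives
$$\underline Q\tilde h(x)\le q_\xi\tilde h\le q_\xi h\le-1.$$
So $\tilde h$ satisfies (7). ∎

**Proof of Theorem 2.** *Part 1.* The two envelope formulas follow from Proposition 2, together with Propositions 5 and 6 applied to homogeneous chains. Proposition 1(1) gives
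$$\underline h(x)\ge\inf_{q\in\mathcal Q_x}\Phi_q\underline h,\qquad\overline h(x)\le\sup_{q\in\mathcal Q_x}\Phi_q\overline h.$$
It remains to show that $\underline h(x)\le\Phi_q\underline h$ and $\overline h(x)\ge\Phi_q\overline h$ for each $q\in\mathcal Q_x$. If $q=0$, the first inequality is trivial, and the second holds because $\overline h(x)=\infty$. So let $q\ne0$.

Fix $\epsilon>0$. By Lemma 1, choose a coercive $\phi>0$ with $\sum_{y\ne x}q(y)\phi(y)\le\epsilon|q|$. By Lemma 2, choose a $\mathcal Q$-Lyapunov function $h\le\underline h+\phi$. Replacing $h(x)$ by $\min\{h(x),\Phi_qh\}$ gives another $\mathcal Q$-Lyapunov function: if the value changes, the row $q$ works at $x$ by Equation (1), and the inequalities at other states only improve. Hence
$$\underline h(x)\le\Phi_qh\le\Phi_q\underline h+\epsilon.$$

By (2), the maximum of two subsolutions is a subsolution. Since $\mathcal X$ is countable, there are subsolutions $g_n\uparrow\overline h$. Replacing $g_n(x)$ by $\max\{g_n(x),\Phi_qg_n\}$ gives another subsolution, for the same reasons as above. So $\overline h(x)\ge\Phi_qg_n$, and monotone convergence completes the proof of (5).

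*Part 2.* Let $x\in D(\underline h)$. By (1) and (5), $1+q\underline h\ge0$ for every non-zero $q\in\mathcal Q_x$, and this also holds for $q=0$. Along a sequence of rows with $\Phi_q\underline h\to\underline h(x)$, the exit rates are bounded, so $1+q\underline h\to0$. Thus $1+\underline Q\,\underline h(x)=0$.

For $x\in D(\overline h)$, Equation (5) shows that $0\notin\mathcal Q_x$. The same argument, with the inequalities reversed, gives $1+\overline Q\,\overline h(x)=0$.

*Part 3.* Let $h$ be a non-negative solution of the lower system, and let $\theta\in(0,1)$. Some $Q\in\mathcal Q$ has $Qh\le-\theta$ on $D(h)$. Proposition 1(3) gives $\underline h\le h^Q\le h/\theta$, and hence $\underline h\le h$.

If $h$ solves the upper system, then every $Q\in\mathcal Q$ has $1+Qh\le0$ on $D(h)$. Proposition 1(3) gives $h^Q\le h$ for all $Q\in\mathcal Q$, and hence $\overline h\le h$. ∎
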